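\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb{N}}
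\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uk}{\underline{k}}
\newcommand{\um}{\underline{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\uz}{\underline{0}}
\newcommand{\uo}{\underline{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}

\title[Asymptotic Vasconcelos invariants: structure and realization]{Structure and realization of asymptotic Vasconcelos invariants for products of graded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_1,\ldots,I_r$ be homogeneous ideals of a Noetherian $\N$-graded ring, let $N\subseteq M$ be finitely generated graded modules, and let $F$ be a graded coherent functor, such as the identity, Ext or Tor. With no further hypothesis, we prove that every local Vasconcelos invariant of $F(M/I_1^{n_1}\cdots I_r^{n_r}N)$ is eventually a minimum of finitely many linear functions. This removes both assumptions from a theorem of Fiorindo-Ghosh. It also covers the primes that do not contain $I_1\cdots I_r$, which the earlier theorems exclude even when $r=1$. The slopes are read off from associated primes over the Rees algebra. For the global invariant of $M/I_1^{n_1}\cdots I_r^{n_r}N$, we deduce a necessary and sufficient condition for eventual linearity. We also prove a converse: up to a linear summand, every minimum of finitely many linear functions with integer coefficients occurs for monomial ideals in three variables.
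\end{abstract}
\maketitle

\section{Introduction}

An associated prime $\fp$ of a graded module $X$ is the annihilator of a homogeneous element. The least degree of such an element is the local Vasconcelos invariant, or local $v$-number, $v_\fp(X)$. The least of these numbers is the Vasconcelos invariant $v(X)$. These notions arose in coding theory \cite{CSTPV}, and were formulated for modules in \cite{FG1}.

Since $\Ass(R/I^n)$ stabilizes \cite{Br}, one can ask how $v_\fp(R/I^n)$ grows. Eventual linearity was proved by Conca \cite{Co} over graded domains, and by Ficarra-Sgroi \cite{FS} over polynomial rings. It was extended to modules in \cite{FG1}, and to Ext and Tor in \cite{GP}. Fiorindo-Ghosh \cite{FG2} then treated products $\bI^{\un}=I_1^{n_1}\cdots I_r^{n_r}$, in analogy with the work of Bruns-Conca \cite{BC} on regularity. By \cite[Thm.~1.5]{FG2}, the local $v$-numbers of $M/\bI^{\un}N$ are eventually minima of finitely many linear functions, provided that
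\begin{equation}\label{eq:old}
(0:_MI_i)=0\ \text{ for all } i,\qquad\text{and}\qquad \bI^{\um}M\subseteq N\ \text{ for some }\um\in\N^r.
\end{equation}
Whether the second condition can be relaxed is left open in \cite[Rmk.~4.7]{FG2}.

The closest later results concern a single ideal $I$. Ghosh-Nanduri-Pramanik \cite{GNP} allow $(0:_MI)\neq0$, and show that $v_\fp(M/I^nN)$ is eventually constant or linear when $\fp\supseteq I$ and $I$ is generated in positive degrees. Islam-Mandal-Sahoo \cite{IMS} prove the same for Ext and Tor. Primes $\fp\not\supseteq I$ appear as soon as the second condition in \eqref{eq:old} fails. Some observations on them are made in \cite[Sec.~3]{GNP}, but they lie outside the asymptotic formulas in the main theorems of both papers. Here we treat all primes, any number of ideals and all coherent functors. We also identify the slopes, and show which functions occur.

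We work in the following setting.

\begin{setup}\label{setup}
Let $R$ be a commutative Noetherian $\N$-graded ring, and $R_+$ the ideal generated by its elements of positive degree. Let $N\subseteq M$ be finitely generated $\Z$-graded $R$-modules, and $I_1,\ldots,I_r$ homogeneous ideals with product $\bI$. Let $F$ be a \emph{graded coherent functor} (cf.~\cite{Ha}), that is,
\[
F(-)=\coker\big(\Hom_R(A',-)\longrightarrow\Hom_R(A,-)\big)
\]
for a degree-preserving map $A\to A'$ of finitely generated graded $R$-modules. Put $H_{\un}:=F(M/\bI^{\un}N)$ for $\un\in\N^r$.
\end{setup}

The identity functor is of this form. So are $\Ext^k_R(L,-)$ and $\Tor_k^R(L,-)$ for every finitely generated graded module $L$; see \ref{para:coherent}.

\begin{para}
Tuples are compared componentwise, $\uo=(1,\ldots,1)$ and $|\un|=n_1+\cdots+n_r$. ``Eventually'' and ``for $\un\gg\uz$'' mean ``for all $\un$ above some fixed tuple''. A linear function has the form $\uw\cdot\un+c$, and $\uw$ is its \emph{slope}. We write $\indeg(X)=\inf\{j:X_j\ne0\}$. Empty minima and infima are $\infty$; in particular, $v_\fp(X)=\infty$ if $\fp\notin\Ass_R(X)$.
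\end{para}

\begin{para}\label{para:rees}
The Rees algebra $\sR=R[I_1t_1,\ldots,I_rt_r]$ is $\Z^{r+1}$-graded, with $\deg(ft^{\un})=(\un,\deg f)$. For a graded $\sR$-module $\sL$, let $\sL_{\un}$ be the graded $R$-module $\bigoplus_j\sL_{(\un,j)}$. For a graded prime $P$ of $\sR$, define $\uw(P)$ by
\[
w_i(P):=\inf\{\deg f: f\in I_i\text{ is homogeneous and }ft_i\notin P\}.
\]
We call $P$ \emph{relevant} if all $w_i(P)$ are finite. In that case every homogeneous generating set of $I_i$ contains an element of degree $w_i(P)$. Let $\Lambda(\sL)$ be the set of relevant primes in $\Ass_{\sR}(\sL)$, and let $\Lambda_\fp(\sL)$ consist of those with $P\cap R=\fp$. Our main example is $\sH:=\bigoplus_{\un\in\N^r}H_{\un}$, which is usually not finitely generated over $\sR$.
\end{para}

\begin{notation}\label{notation}
For a homogeneous prime $\fp$ of $R$, let $\ud(\fp)$ be the tuple with entries $\delta_i(\fp):=\indeg((I_i+\fp)/\fp)$. Writing $\bar x\in F(M/N)$ for the image of $x\in F(M)$, set
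\[
\kappa_\fp:=\begin{cases}
v_\fp(F(M))&\text{if }\bI\subseteq\fp,\\
\inf\{j:\ann_R(x)=\ann_R(\bar x)=\fp\text{ for some }x\in F(M)_j\}&\text{if }\bI\not\subseteq\fp.
\end{cases}
\]
\end{notation}

Our main theorem is the following.

\begin{theorem}\label{thm:local}
With {\rm Setup~\ref{setup}} and {\rm Notation~\ref{notation}}, let $\fp$ be any homogeneous prime of $R$.
\begin{enumerate}[\rm(1)]
\item If $\kappa_\fp=\infty$, then $\Lambda_\fp(\sH)$ is finite, and there are integers $c_P$ such that
\[
v_\fp(H_{\un})=\min\{\uw(P)\cdot\un+c_P:P\in\Lambda_\fp(\sH)\}\quad\text{for }\un\gg\uz.
\]
\item If $\kappa_\fp<\infty$, then $v_\fp(H_{\un})$ is eventually constant. The constant is at most $\kappa_\fp$, and it equals $\kappa_\fp$ if $\bI\subseteq R_+$.
\item If $\bI\not\subseteq\fp$, $\fp\in\Ass_R(F(M/N))$ and $\kappa_\fp=\infty$, then there is $c\in\Z$ such that $v_\fp(H_{\un})=\ud(\fp)\cdot\un+c$ for $\un\gg\uz$.
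\item The conclusion of {\rm(1)} holds for every $\fp$ if $H_{\un}$ and $\sH$ are replaced by $F(\bI^{\un}M/\bI^{\un}N)$ and $\bigoplus_{\un}F(\bI^{\un}M/\bI^{\un}N)$.
\end{enumerate}
\end{theorem}

Suppose that $F$ is the identity. Then (4) refines \cite[Thm.~1.5.(1)]{FG2}. Under \eqref{eq:old}, every $\kappa_\fp$ is infinite, so (1) contains \cite[Thm.~1.5.(2)]{FG2}. The remaining part of that theorem is extended in Proposition~\ref{prop:compare}.

Because $N$ is arbitrary, fixed powers of some of the ideals can be absorbed into $N$. This gives a description for all exponents, large or not. For $\sigma\subseteq\{1,\ldots,r\}$, let $\N^\sigma$ be the set of tuples in $\N^r$ supported on $\sigma$.

\begin{corollary}\label{cor:orthant}
With {\rm Setup~\ref{setup}}, let $\phi(\un)$ be $v_\fp(H_{\un})$ or $v(H_{\un})$. Then $\phi$ is eventually $\infty$ or a minimum of finitely many linear functions with slopes in $\N^r$. Moreover, $\N^r$ is a finite disjoint union of sets $\ua+\N^\sigma$, on each of which $\phi$ is identically $\infty$ or such a minimum.
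\end{corollary}

By \cite[Thm.~1.7]{FG2}, $v(R/\bI^{\un})$ is eventually linear when $R$ is a polynomial ring over a domain and $0\ne\bI\subseteq R_+$. The next theorem shows that, in general, linearity is decided by the set $\Min(M)$ of minimal primes of $M$. Recall that $N$ is \emph{essential} in $M$ if it meets every nonzero submodule nontrivially.

\begin{theorem}\label{thm:global}
With {\rm Setup~\ref{setup}}, assume that $M\ne0$ and $\bI\subseteq R_+$.
\begin{enumerate}[\rm(1)]
\item If $(0:_M\bI)\ne0$, or if $N$ is not essential in $M$, then $v(M/\bI^{\un}N)$ is eventually a finite constant.
\item Otherwise, let $\phi(\un)$ be one of $v(M/\bI^{\un}N)$, $v(\bI^{\un}M/\bI^{\un+\uo}N)$ and $\indeg(\bI^{\un}M/\bI^{\un+\uo}N)$. Then $\ud(\fq)\in\N^r\smallsetminus\{\uz\}$ for all $\fq\in\Min(M)$, and there are integers $c_\fq$ such that
\[
\phi(\un)=\min\{\ud(\fq)\cdot\un+c_\fq:\fq\in\Min(M)\}\quad\text{for }\un\gg\uz.
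\]
The function $\phi$ is eventually linear if and only if $\{\ud(\fq):\fq\in\Min(M)\}$ has a least element.
\end{enumerate}
\end{theorem}

A local $v$-function with two linear pieces is given in \cite[Ex.~4.6]{FG2}, and monomial ideals with a prescribed linear function $v(R/I^n)$ are constructed in \cite{FS}. We show that the number of pieces, and their relative slopes and constant terms, can all be prescribed.

\begin{theorem}\label{thm:real}
Let $R=K[x,y,z]$ be standard graded over a field $K$, with $\fp=(x,y)$ and $\fm=(x,y,z)$. Let $\uw_1,\ldots,\uw_s\in\N^r$ and $c_1,\ldots,c_s\in\Z$, where $s\ge1$. Then there are monomial ideals $I_1,\ldots,I_r$ with radical $\fp$, and integers $C$ and $D$, such that for every $\un\in\N^r\smallsetminus\{\uz\}$,
\begin{align*}
v_\fm(R/\bI^{\un})&=D|\un|+C,\\
v_\fp(R/\bI^{\un})&=D|\un|+C+\min\{\uw_k\cdot\un+c_k:1\le k\le s\}.
\end{align*}
\end{theorem}

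Together, the three theorems classify the differences between local and global $v$-numbers over domains.

\begin{corollary}\label{cor:gap}
For $\phi:\N^r\to\Z$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item Eventually $\phi(\un)=v_\fp(R/\bI^{\un})-v(R/\bI^{\un})$, for some Noetherian $\N$-graded domain $R$, some prime $\fp$, and some homogeneous ideals with $0\ne\bI\subseteq R_+$.
\item The same holds with monomial ideals of $K[x,y,z]$.
\item Eventually $\phi$ is non-negative and is a minimum of finitely many functions $\uw\cdot\un+c$ with $\uw\in\N^r$ and $c\in\Z$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} shows that $\sH$ differs from $F(M)[t_1,\ldots,t_r]$ only by finitely generated $\sR$-modules. In Section~\ref{sec:proofs}, we treat finitely generated modules by primary decomposition, in place of the Gr\"obner degeneration used in \cite{FG2}, and then prove the results above. Section~\ref{sec:examples} illustrates the role of $\kappa_\fp$, expresses the slopes for integral closures through Rees valuations, and shows that two variables do not suffice in Theorem~\ref{thm:real}.

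\section{Preliminaries on initial degrees and coherent functors}\label{sec:prelim}

We keep Setup~\ref{setup}, and use three standard facts about gradings by free abelian groups (cf.~\cite[Ch.~IV, \S3]{Bo}). Associated primes of graded modules are graded. In a finitely generated graded module over a Noetherian graded ring, $0$ has a minimal primary decomposition by graded submodules. The torsion submodule of a graded module over a graded domain is graded.

\begin{lemma}\label{lem:min}
Let $\phi(\un)=\min\{\uw_k\cdot\un+c_k:1\le k\le s\}$, where $s\ge1$ and $W:=\{\uw_1,\ldots,\uw_s\}\subseteq\N^r$.
\begin{enumerate}[\rm(1)]
\item For $\un\gg\uz$, the terms whose slope is not minimal in $W$ can be omitted.
\item $\phi$ is eventually linear if and only if $W$ has a least element.
\item If $\phi$ is eventually bounded above, then it is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
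If $\uw_h\le\uw_k$ and $\uw_h\ne\uw_k$, then $(\uw_k-\uw_h)\cdot\un\ge\min_in_i$. This gives (1) and the ``if'' part of (2). Suppose that $\phi(\un)=\uw\cdot\un+c$ for $\un\gg\uz$. Letting one coordinate grow at a time gives $\uw\le\uw_k$ for all $k$. Restricting to multiples of $\uo$ gives $|\uw|=|\uw_k|$ for some $k$. Hence $\uw=\uw_k$ is least in $W$. In (3), the same restriction shows that $\uz\in W$, and (1) applies.
\end{proof}

For a homogeneous prime $\fp$ and a graded $R$-module $X$, let $S_\fp(X)$ be the quotient of $(0:_X\fp)$ by its torsion submodule over $R/\fp$. It is a graded module, isomorphic to the image of $(0:_X\fp)$ in $X_\fp$. Part (1) below is a form of the description of $v_\fp$ as an initial degree in \cite{Co} and \cite[Lem.~1.5]{FG1}.

\begin{lemma}\label{lem:socle}
\begin{enumerate}[\rm(1)]
\item One has $v_\fp(X)=\indeg S_\fp(X)$.
\item If $\sL$ is any graded $\sR$-module, then $S_\fp(\sL)=\bigoplus_{\un}S_\fp(\sL_{\un})$ is a graded $\sR$-module, and $\Lambda(S_\fp(\sL))=\Lambda_\fp(\sL)$.
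\end{enumerate}
\end{lemma}

\begin{proof}
An element has annihilator $\fp$ exactly when it is killed by $\fp$ and is not torsion over $R/\fp$. This proves (1).

Both $(0:_{\sL}\fp)$ and its torsion submodule are graded $\sR$-submodules of $\sL$. The module $\sS:=S_\fp(\sL)$ is killed by $\fp$, and the elements of $R\smallsetminus\fp$ act injectively on it. So its associated primes contract to $\fp$. If $P\cap R=\fp$, then $\sS_P=(0:_{\sL_P}\fp)$, and hence $(0:_{\sS_P}P)=(0:_{\sL_P}P)$. Thus $P$ is associated to $\sS$ if and only if it is associated to $\sL$.
\end{proof}

\begin{para}\label{para:coherent}
The formula in Setup~\ref{setup} defines $F$ on all $R$-modules. Since $A$ and $A'$ are finitely presented, $F$ commutes with direct sums and localization. It takes graded $\sR$-modules to graded $\sR$-modules.

For a complex $G'\to G\to G''$ of finitely generated graded $R$-modules, the homology of $\Hom_R(G'',-)\to\Hom_R(G,-)\to\Hom_R(G',-)$ is graded coherent: take $A=\coker(G'\to G)$ and $A'=G''$. A graded free resolution of $L$ and its dual give $\Ext_R^k(L,-)$ and $\Tor^R_k(L,-)$ in this way.
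\end{para}

The next lemma plays the role of the presentations $(U+\bI^{\un}V)/\bI^{\un}W$ of Theodorescu \cite{Th} and Katz-West \cite{KW}, which were extended to coherent functors in \cite{Se} and \cite{DGPPS}.

\begin{lemma}\label{lem:finite}
If a homomorphism $\eta$ of $\sR$-modules has finitely generated kernel and cokernel, then so does $F(\eta)$.
\end{lemma}

\begin{proof}
As $\sR$ is Noetherian, the finitely generated modules form a Serre subcategory of the category of $\sR$-modules. The functor to the quotient category is exact, and it inverts precisely the maps with finitely generated kernel and cokernel \cite[Ch.~III, \S1]{Ga}. A presentation $R^b\to R^a\to A\to0$ gives $\Hom_R(A,\sL)=\ker(\sL^a\to\sL^b)$, naturally in the $\sR$-module $\sL$. Hence $\Hom_R(A,\eta)$ is an isomorphism in the quotient category, and so is $\Hom_R(A',\eta)$. The same then holds for the induced map $F(\eta)$ on cokernels.
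\end{proof}

Write $X[t]$ for $X[t_1,\ldots,t_r]$. The surjection $M[t]\to\bigoplus_{\un}M/\bI^{\un}N$ has the finitely generated kernel $\bigoplus_{\un}\bI^{\un}Nt^{\un}$. By Lemma~\ref{lem:finite}, the graded map
\begin{equation}\label{eq:theta}
\theta:F(M)[t]\longrightarrow\sH
\end{equation}
has finitely generated kernel and cokernel. Its components are the natural maps $\theta_{\un}:F(M)\to H_{\un}$. Choose $\uk\in\N^r$ above the $t$-degrees of a finite homogeneous generating set of $\ker\theta$, and put $Z:=\ker\theta_{\uk}\subseteq F(M)$. Then
\begin{equation}\label{eq:kernel}
\ker\theta_{\un}=\bI^{\un-\uk}Z\quad\text{for all }\un\ge\uk.
\end{equation}

The sets $\Ass_R(H_{\un})$ stabilize by \cite{DGPPS}. We need only the following weaker fact.

\begin{lemma}\label{lem:ass}
The set $\mathcal A:=\bigcup_{\un\ge\uk}\Ass_R(H_{\un})$ is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $H_{\un}$ has a finite filtration in which each factor is $F(M)/Z$, a component of $\coker\theta$, or a component of one of the $r$ modules $\bigoplus_{\um}\bI^{\um}Z/I_i\bI^{\um}Z$. A finitely generated $\sR$-module has only finitely many associated primes over $R$, since it has a prime filtration and $\Ass_R(\sR/P)=\{P\cap R\}$.
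\end{proof}

\section{Proof of the results}\label{sec:proofs}

We begin with a refinement of \cite[Thm.~3.1]{FG2} over Rees algebras, in which the linear functions are indexed by associated primes. Multiplication by generators of least degree, which we use for the upper bound, comes from \cite[Thm.~2.8]{FG1} and \cite[Thm.~3.3]{FG2}.

\begin{theorem}\label{thm:fg}
Let $\sL$ be a finitely generated graded $\sR$-module. There are integers $b_P$ and $c_P$, for $P\in\Lambda(\sL)$, such that for $\un\gg\uz$ and every homogeneous prime $\fp$ of $R$,
\begin{align*}
\indeg(\sL_{\un})&=\min\{\uw(P)\cdot\un+b_P:P\in\Lambda(\sL)\},\\
v_\fp(\sL_{\un})&=\min\{\uw(P)\cdot\un+c_P:P\in\Lambda_\fp(\sL)\}.
\end{align*}
\end{theorem}

\begin{proof}
Assume first that $\Ass_{\sR}(\sL)=\{P\}$, so that $P^\ell\sL=0$ for some $\ell$. Fix finitely many homogeneous generators $f_{i,h}$ of each $I_i$, and generators $\xi_j$ of $\sL$ of degrees $(\um_j,a_j)$. The $R$-module $\sL_{\un}$ is generated by the elements $\mu\xi_j$, where $\mu$ is a product of elements $f_{i,h}t_i$ that has $t$-degree $\un-\um_j$ and fewer than $\ell$ factors in $P$. If $P$ is not relevant, it contains some $I_it_i$, and so $\sL_{\un}=0$ for $\un\gg\uz$.

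Let $P$ be relevant. Put $\uw=\uw(P)$ and $\psi(\un)=\indeg(\sL_{\un})-\uw\cdot\un$. We have $\deg f_{i,h}\ge w_i$ when $f_{i,h}t_i\notin P$, and $\deg f_{i,h}\ge0\ge w_i-|\uw|$ always. Since $R$ is $\N$-graded, it follows that
\[
\psi(\un)\ge\min_j\{a_j-\uw\cdot\um_j\}-\ell|\uw|\quad\text{for all }\un.
\]
For each $i$, choose $f_i\in I_i$ of degree $w_i$ with $f_it_i\notin P$. Multiplication by $f_it_i$ is injective on $\sL$, so $\psi$ is non-increasing in each variable. Also, $\psi$ takes values in $\Z\cup\{\infty\}$, is bounded below, and is not identically $\infty$. It therefore attains a finite minimum $b_P$ at some $\un_0$, and equals $b_P$ for all $\un\ge\un_0$.

In general, write $0=\bigcap_{P\in\Ass(\sL)}\mathscr Q_P$ with $\mathscr Q_P$ graded and $P$-primary. An element of $\sL$ is nonzero if and only if it is nonzero in some $\sL/\mathscr Q_P$. Hence
\[
\indeg(\sL_{\un})=\min_P\indeg\big((\sL/\mathscr Q_P)_{\un}\big),
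\]
and the first formula follows. Applying it to the finitely generated module $S_\fp(\sL)$ gives the second, by Lemma~\ref{lem:socle}. One bound on $\un$ serves for all $\fp$, because $S_\fp(\sL)=0$ outside the finite set $\Ass_R(\sL)$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $U=(0:_{F(M)}\fp)$ and $\sS=S_\fp(\sH)$. Apply Lemma~\ref{lem:finite} to the map \eqref{eq:theta} and the coherent functor $\Hom_R(R/\fp,-)$. It shows that $U[t]\to(0:_{\sH}\fp)$ has finitely generated cokernel. So, if $\sE$ is the image of $U[t]$ in $\sS$, there is a finitely generated graded submodule $\sC$ of $\sS$ with
\begin{equation}\label{eq:sum}
\sS=\sE+\sC.
\end{equation}

\noindent\emph{Claim.} One has $\indeg(\sE_{\un})=\kappa_\fp$ for $\un\gg\uz$.

\smallskip
\noindent\emph{Proof of Claim.} By construction, $\indeg(\sE_{\un})$ is the least degree of a homogeneous $x\in U$ with nonzero image in $(H_{\un})_\fp$.

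Suppose that $\bI\not\subseteq\fp$. Then $M/\bI^{\un}N\to M/N$ is an isomorphism at $\fp$. Hence
\begin{equation}\label{eq:loc}
(H_{\un})_\fp\cong F(M/N)_\fp\quad\text{for all }\un\in\N^r,
\end{equation}
compatibly with the maps from $F(M)$. An element $x\in U$ has nonzero image in this module exactly when $\ann_R(\bar x)=\fp$, and then $\ann_R(x)=\fp$ as well. This is the condition defining $\kappa_\fp$.

Suppose that $\bI\subseteq\fp$. The $R_\fp$-module $U_\fp$ has finite length, so Krull's intersection theorem gives $U_\fp\cap\fp^\ell F(M)_\fp=0$ for some $\ell$. By \eqref{eq:kernel}, $\ker\theta_{\un}\subseteq\fp^\ell F(M)$ for $\un\ge\uk+\ell\cdot\uo$. For these $\un$, the map $U_\fp\to(H_{\un})_\fp$ is injective. Thus $\sE_{\un}\cong S_\fp(F(M))$, which has initial degree $v_\fp(F(M))$. The claim is proved.

\smallskip
Lemma~\ref{lem:socle}.(1), \eqref{eq:sum} and the claim give
\begin{equation}\label{eq:key}
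v_\fp(H_{\un})=\min\{\kappa_\fp,\ \indeg(\sC_{\un})\}\quad\text{for }\un\gg\uz.
\end{equation}

(1) Here $\sE_{\un}=0$, and so $(\sS/\sC)_{\un}=0$, for $\un\gg\uz$. A relevant prime $P$ avoids some element of $\bI t_1\cdots t_r$, and a power of that element kills $\sS/\sC$. Hence $\sC_P=\sS_P$. It follows that $\Lambda_\fp(\sH)=\Lambda(\sS)=\Lambda(\sC)$, which is finite. Now apply Theorem~\ref{thm:fg} to $\sC$ in \eqref{eq:key}.

(2) By \eqref{eq:key} and Theorem~\ref{thm:fg}, $v_\fp(H_{\un})$ is eventually the minimum of $\kappa_\fp$ and finitely many linear functions with slopes $\uw(P)$, $P\in\Lambda(\sC)$. It is eventually constant by Lemma~\ref{lem:min}.(3). For a relevant prime $P$, choose $f_i\in I_i$ of degree $w_i(P)$ with $f_it_i\notin P$. Then $f_1\cdots f_r$ is a nonzero element of $\bI$ of degree $|\uw(P)|$. So, if $\bI\subseteq R_+$, no $\uw(P)$ is zero, and the constant is $\kappa_\fp$.

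(3) By \eqref{eq:loc}, $v_\fp(H_{\un})$ is finite for all $\un$, so $\Lambda_\fp(\sH)\ne\emptyset$ by (1). Let $P\in\Lambda_\fp(\sH)$. Take any $f\in I_i\smallsetminus\fp$ and any $g\in I_i$ with $gt_i\notin P$; both exist. Then $g\cdot(ft_i)=f\cdot(gt_i)\notin P$, so $ft_i\notin P$ and $g\notin\fp$. Therefore $\{f\in I_i:ft_i\notin P\}=I_i\smallsetminus\fp$. Thus all the slopes in (1) equal $\ud(\fp)$.

(4) The $\sR$-module $\sL=\bigoplus_{\un}\bI^{\un}M/\bI^{\un}N$ is finitely generated. So is $F(\sL)$, by Lemma~\ref{lem:finite} applied to $0\to\sL$. Apply Theorem~\ref{thm:fg} to $F(\sL)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orthant}]
The first assertion follows from Theorem~\ref{thm:local} and Lemma~\ref{lem:ass}. For the second, use induction on $r$, the case $r=0$ being trivial. The function has the required form on some $\um+\N^r$. The complement of this set is the disjoint union of the sets $\ua+\N^\sigma$ with
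\[
\ua=(m_1,\ldots,m_{i-1},j,0,\ldots,0),\qquad\sigma=\{1,\ldots,r\}\smallsetminus\{i\},
\]
where $1\le i\le r$ and $0\le j<m_i$. For $\un\in\N^\sigma$ we have $H_{\ua+\un}=F(M/\bI^{\un}N')$ with $N'=\bI^{\ua}N$. The induction hypothesis applies to $N'$ and the ideals other than $I_i$.
\end{proof}

The next statement extends \cite[Thm.~1.5.(3)]{FG2}. Its proof adapts the argument for one ideal in \cite{GNP} and \cite{IMS}.

\begin{proposition}\label{prop:compare}
With {\rm Setup~\ref{setup}}, let $\fp\supseteq\bI$ be a homogeneous prime. Then
\[
v_\fp(M/\bI^{\un+\uo}N)=\min\{v_\fp(M),\ v_\fp(\bI^{\un}M/\bI^{\un+\uo}N)\}\quad\text{for }\un\gg\uz.
\]
\end{proposition}

\begin{proof}
Put $T=(0:_M\bI)$. For $F=\Hom_R(R/\bI,-)$, finite generation of the cokernel of \eqref{eq:theta} gives
\[
(\bI^{\un+\uo}N:_M\bI)=T+\bI\,(\bI^{\un}N:_M\bI)\subseteq T+\bI^{\un}M\quad\text{for }\un\gg\uz.
\]
By the Artin-Rees lemma, $T\cap\bI^{\un}M=0$ for $\un\gg\uz$. So $T\oplus(\bI^{\un}M/\bI^{\un+\uo}N)$ is a submodule of $M/\bI^{\un+\uo}N$ containing every element killed by $\fp$. Apply $S_\fp$, and note that $S_\fp(T)=S_\fp(M)$.
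\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $F$ be the identity. We first show that the hypothesis of (1) holds if and only if some $\kappa_\fp$ is finite. An element $x\neq0$ realizing a finite $\kappa_\fp$ satisfies $\bI x=0$ if $\bI\subseteq\fp$, and $Rx\cap N=0$ otherwise. Conversely, $\kappa_\fp<\infty$ for every associated prime $\fp$ of $(0:_M\bI)$. If $(0:_M\bI)=0$ and $N$ is not essential, choose $x\in M$ with prime annihilator $\fp$ and $Rx\cap N=0$. Then $\fp$ is homogeneous and $\bI\not\subseteq\fp$. The homogeneous components of $x$ are killed by $\fp$, and one of them is nonzero in $(M/N)_\fp$. So $\kappa_\fp<\infty$.

(1) By Theorem~\ref{thm:local}.(2), the function is eventually bounded above. Now use Corollary~\ref{cor:orthant} and Lemma~\ref{lem:min}.(3).

(2) Let $\sL=\sH$ for the first function, and $\sL=\sG:=\bigoplus_{\un}\bI^{\un}M/\bI^{\un+\uo}N$ for the other two. Every $\kappa_\fp$ is infinite. By Theorem~\ref{thm:local}.(1), each $\Lambda_\fp(\sH)$ is finite, and is empty for $\fp$ outside the finite set $\mathcal A$ of Lemma~\ref{lem:ass}. Using Theorem~\ref{thm:fg} for $\sG$, we see that in all three cases $\phi$ is eventually a minimum of finitely many linear functions whose set of slopes is
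\[
W=\{\uw(P):P\in\Lambda(\sL)\}.
\]
Put $\Delta=\{\ud(\fq):\fq\in\Min(M)\}$. We show that each element of $W$ lies above an element of $\Delta$, and conversely.

Let $P\in\Lambda(\sL)$. Choose $f_i\in I_i$ of degree $w_i(P)$ with $f_it_i\notin P$, and put $f=f_1\cdots f_r$. No power of $ft^{\uo}$ kills $\sL$. Since $\sL$ is a subquotient of $M[t]$, no power of $f$ kills $M$. So $f\notin\fq$ for some $\fq\in\Min(M)$, and $\uw(P)\ge\ud(\fq)$.

Let $\fq\in\Min(M)$. As $(0:_M\bI)=0$, we have $\bI\not\subseteq\fq$. Choose $f_i\in I_i\smallsetminus\fq$ of degree $\delta_i(\fq)$, and put $f=f_1\cdots f_r$. Since $0\ne f\in\bI\subseteq R_+$, its degree $e=|\ud(\fq)|$ is positive. Let $M'$ be $M/\fq M$ modulo its torsion over $R/\fq$; it is nonzero by Nakayama's lemma. Choose a homogeneous $x\in M$ whose image in $M'$ is nonzero of degree $b=\indeg(M')$. For every $m\in\N$, the image of $f^mx$ in $M'$ is nonzero of degree $b+me$, whereas $\indeg(\bI^{m+1}M')\ge b+(m+1)e$. Hence
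\[
f^mx\notin\bI^{m+1}N\quad\text{for all }m\in\N.
\]
Let $\xi\in\sL$ be the class of $x$ in $M/\bI N$, viewed as $\sH_{\uo}$ or $\sG_{\uz}$. We have shown that no power of $ft^{\uo}$ kills $\xi$. So some $P\in\Ass_{\sR}(\sR\xi)$ avoids $ft^{\uo}$, and therefore avoids each $f_it_i$. Then $P\in\Lambda(\sL)$ and $\uw(P)\le\ud(\fq)$.

Thus $W$ and $\Delta$ have the same minimal elements. Both assertions now follow from Lemma~\ref{lem:min}.
\end{proof}

For Theorem~\ref{thm:real}, we start from an ideal in $x$ and $y$ whose Newton polygon has $s$ bounded edges. Powers of $z$ then adjust the degrees so that the $k$th edge contributes the $k$th linear function.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Write $\uw_k=(w_{k1},\ldots,w_{kr})$. Put $E=2+\max_k|c_k|$ and $C=(s+1)E$. Let $B$ be a multiple of $E$ with $B\ge C+E+\max_{k,i}w_{ki}$. Let $J$ be the ideal generated by the monomials
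\[
g_{k,j}=x^{Ek(Bk+j)}\,y^{B(2s+1-2k)-j}\qquad(1\le k\le s,\ -B\le j\le B).
\]
Since $g_{1,-B}$ is a power of $y$ and $g_{s,B}$ is a power of $x$, all positive powers of $J$ are $\fp$-primary. Let $\omega_k$ give the weights $1,Ek,0$ to $x,y,z$. Then
\begin{equation}\label{eq:weight}
\omega_k(g_{h,j})-\omega_k(g_{k,0})=E\big(B(h-k)^2+j(h-k)\big)\ge0.
\end{equation}
For $k<h$ and $j,j'\in\{0,1\}$, since $B\ge s+2$ and $s(h-k)>k$, we also have
\begin{equation}\label{eq:mixed}
g_{k,j}\,g_{h,j'}=x^{E(s(h-k)-k)}\,y\,g_{k,j+s+1}\,g_{h,j'-s}\in xyJ^2.
\end{equation}

Let $D$ be a multiple of $B$ with $D\ge B+2+\max_{k,j}\deg g_{k,j}$. Put $\epsilon_k=C+c_k+2-Ek$, which is positive. Let $I_i$ be generated by the following monomials, where $1\le k\le s$. The \emph{cost} of a generator is its degree minus $D$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{type}&\text{generator}&\text{cost}\\ \hline
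\text{(a)}&p_0=x^{D-B}y^B&0\\
\text{(b)}&p_0\,yz^{C+1}/x\ \text{ and }\ p_0\,z^{C+2}/x&C+1\\
\text{(c)}&p_{k,i}=g_{k,0}\,z^{D+w_{ki}-\deg g_{k,0}}&w_{ki}\\
\text{(d)}&q_{k,i}=p_{k,i}\,x^{Ek}z^{\epsilon_k}/y&w_{ki}+C+c_k+1\\
\text{(e)}&\text{all monomials of $J$ of degree $D+B$}&B
\end{array}
\]
All costs are non-negative, and $q_{k,i}$ is $g_{k,1}$ times a power of $z$. By the choice of $D$, the generators of types (a) and (b) lie in $xyJ$, and those of types (c) and (d) are divisible by $z^{C+2}$. We have $I_i\subseteq J$, and type (e) gives $\sqrt{I_i}=\fp$ and $I_iR_\fp=JR_\fp$.

Fix $\un\ne\uz$ and put $d=|\un|$. A \emph{word} is a product having $n_i$ factors from the list for $I_i$, for each $i$. The words generate $\bI^{\un}$. The \emph{excess} of a monomial $u$ is $\deg u-Dd$, so the excess of a word is the sum of the costs of its factors. The modules
\[
S_\fp(R/\bI^{\un})=\frac{(\bI^{\un}:\fp)}{(\bI^{\un}:\fp)\cap J^d}\qquad\text{and}\qquad S_\fm(R/\bI^{\un})=\frac{(\bI^{\un}:\fm)}{\bI^{\un}}
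\]
are quotients of monomial ideals, so their initial degrees are attained by monomials. Put $\pi_k=\prod_ip_{k,i}^{n_i}$, a word of excess $\uw_k\cdot\un$.

\smallskip
\noindent\emph{Upper bound for $v_\fp$.} Let $u=\pi_kx^{Ek-1}z^{\epsilon_k}/y$, which has excess $\uw_k\cdot\un+C+c_k$. Then $\pi_k$ divides $yu$. Also $xu=\pi_kq_{k,i}/p_{k,i}$ is a word, for any $i$ with $n_i>0$. Finally, $\omega_k(u)=d\,\omega_k(g_{k,0})-1$, so $u\notin J^d$ by \eqref{eq:weight}.

\smallskip
\noindent\emph{Lower bound for $v_\fp$.} Let $u\notin J^d$ be a monomial, and let $\alpha$ and $\beta$ be words dividing $xu$ and $yu$ respectively. We show that $u$ has excess at least $\uw_k\cdot\un+C+c_k$ for some $k$.

Neither word lies in $xyJ^d$, since $u\notin J^d$. So $\alpha$ has no factor of type (a) or (b). By \eqref{eq:mixed}, there is a single index $k$ shared by all its factors of types (c) and (d). A factor from $I_i$ other than $p_{k,i}$ then costs at least $w_{ki}+C+c_k+1$. Hence either $\alpha=\pi_k$, or $\alpha$ has excess at least $\uw_k\cdot\un+C+c_k+1$ and we are done. The same applies to $\beta$.

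There remains the case $\alpha=\pi_k$ and $\beta=\pi_h$. Here $k\ne h$, as otherwise $\pi_k$ would divide $\gcd(xu,yu)=u$. So the exponents of $y$ in $\pi_k$ and $\pi_h$ differ by at least $2B$. Let $l\in\{k,h\}$ be the index with the smaller exponent. Both words divide $xyu$. Therefore $u$ has excess at least $\uw_l\cdot\un+2B-2\ge\uw_l\cdot\un+C+c_l$.

\smallskip
\noindent\emph{Upper bound for $v_\fm$.} Let $u=p_0^dz^{C+1}/x$, which has excess $C$. Types (a) and (b) give $xu,yu,zu\in\bI^{\un}$. A word dividing $u$ has excess at most $C$, which excludes factors of types (b) and (e). It is not divisible by $z^{C+2}$, which excludes types (c) and (d). The only word left is $p_0^d$, and it does not divide $u$. So $u\notin\bI^{\un}$.

\smallskip
\noindent\emph{Lower bound for $v_\fm$.} Suppose that a monomial $u\notin\bI^{\un}$ of excess at most $C-1$ satisfies $\fm u\subseteq\bI^{\un}$. Choose three words dividing $xu$, $yu$ and $zu$ respectively. None divides another, since it would then divide $u$. So any two of them differ in the exponent of $x$ or of $y$.

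Each of the three words has excess at most $C$, and so has no factor of type (b) or (e). A factor of type (d) costs at least $C-E+3>C/2$, so each word has at most one. Hence two of the words, say $\alpha$ and $\beta$, have the same number of factors of type (d). Their least common multiple divides $u$ times two variables, so its excess is at most $C+1$.

If that number is $0$, the exponents of $x$ and $y$ in $\alpha$ and $\beta$ are multiples of $B$. Then $\lcm(\alpha,\beta)$ has excess at least $B\ge C+2$. If it is $1$, both words have excess at least $C-E+3$, and their exponents of $x$ and $y$ are congruent to $0$ and $-1$ respectively modulo $E$. Then $\lcm(\alpha,\beta)$ has excess at least $(C-E+3)+E=C+3$. Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Clearly (2) implies (1). Assume (1), and take $M=N=R$ with $F$ the identity. Then $\fp\supseteq\bI\ne0$, so $\kappa_\fp=\infty$. By Theorem~\ref{thm:global}, $v(R/\bI^{\un})$ is eventually linear with slope $(\indeg I_1,\ldots,\indeg I_r)$. Every $\uw(P)$ lies above this tuple, so Theorem~\ref{thm:local}.(1) gives (3).

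Assume (3), and apply Theorem~\ref{thm:real} to the given linear functions. The associated primes of $R/\bI^{\un}$ are $\fp$ and $\fm$. Since $\phi$ is eventually non-negative, $v(R/\bI^{\un})=v_\fm(R/\bI^{\un})$ for $\un\gg\uz$. This gives (2).
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section, $F$ is the identity and $K$ is a field. An associated prime of $M$ that contains $\bI$ has an eventually constant $v$-number. The first example shows that this fails for other primes, which is why $\kappa_\fp$ is defined by cases. It belongs to the situation left open in \cite[Rmk.~4.7]{FG2}.

\begin{example}
Let $R=K[x,y]$ be standard graded, $M=R/(x^2)$, $N=xM$ and $\fp=(x)$. Let $I_1=(x,y^a)$ and $I_2=(x,y^b)$ with $a,b\ge1$. Then $v_\fp(M)=1$, but $\kappa_\fp=\infty$ and
\[
v_\fp(M/\bI^{\un}N)=an_1+bn_2=\ud(\fp)\cdot\un\quad\text{for all }\un\in\N^2.
\]
\end{example}

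\begin{proof}
We have $\bI\not\subseteq\fp$ and $(0:_M\fp)=N\cong(R/\fp)(-1)$, which gives the first two assertions. Put $e=an_1+bn_2$. Then $M/\bI^{\un}N=R/(x^2,xy^e)$. The elements killed by $\fp$ are generated by $x$ and $y^e$, and of these two only $y^e$ survives localization at $\fp$.
\end{proof}

The equality in Theorem~\ref{thm:local}.(2) needs a hypothesis on degrees, as is also observed in \cite{GNP}.

\begin{example}
Let $R=K[x]$ with $\deg x=0$, let $I=\fp=(x)$, and let $M=N=R\oplus(R/\fp)(-1)$. Then $\kappa_\fp=1$. However, $M/I^nN=R/(x^n)\oplus(R/\fp)(-1)$ has $v_\fp=0$ for all $n\ge1$.
\end{example}

For integral closures, the primes in Theorem~\ref{thm:local}.(1) can be listed. Recall from \cite[Ch.~10]{SH} that the Rees valuations of a nonzero ideal $\bI$ in a Noetherian domain form a finite irredundant set $\mathcal V$ of discrete valuations such that, for all $m\in\N$,
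\[
\overline{\bI^m}=\{a\in R:\nu(a)\ge m\,\nu(\bI)\text{ for all }\nu\in\mathcal V\}.
\]

\begin{example}
With Setup~\ref{setup}, let $R$ be a domain that is finitely generated over $K$, and let $\fp\supseteq\bI\ne0$ be a homogeneous prime. For $\nu\in\mathcal V$, let $w_i(\nu)$ be the least degree of a homogeneous $f\in I_i$ with $\nu(f)=\nu(I_i)$. Then there are integers $c_\nu$ such that
\[
v_\fp\big(R/\overline{\bI^{\un}}\big)=\min\{\uw(\nu)\cdot\un+c_\nu:\nu\in\mathcal V\text{ has centre }\fp\}\quad\text{for }\un\gg\uz.
\]
\end{example}

\begin{proof}
The graded $\sR$-module $\bigoplus_{\un}\overline{\bI^{\un}}t^{\un}$ lies in the normalization of $\sR$, so it is finitely generated. Hence there is $\ua$ such that $\overline{\bI^{\un+\ua}}=\bI^{\un}N$ for all $\un\in\N^r$, where $N=\overline{\bI^{\ua}}$. Take $M=R$; then $\kappa_\fp=\infty$. For $\nu\in\mathcal V$, consider the prime ideal
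\[
P_\nu=\bigoplus_{\un}\{f\in\bI^{\un}:\nu(f)>\nu(\bI^{\un})\}\,t^{\un}.
\]
It contracts to the centre of $\nu$ and contains no $I_it_i$. By Theorem~\ref{thm:local}.(1), it suffices to show that $\Ass_{\sR}(\sH)=\{P_\nu:\nu\in\mathcal V\}$.

Suppose that $\nu(f)\ge\nu(\bI^{\un})$ for all $\nu\in\mathcal V$. Then $f\,\bI^{m\cdot\uo-\un}\subseteq\overline{\bI^m}$ for large $m$, so $f\in\overline{\bI^{\un}}$ by the valuative criterion. Thus $\sH$ embeds in the direct sum of the $\Z^r$-graded modules
\[
\sH^\nu=\bigoplus_{\un}R\big/\{f:\nu(f)\ge\nu(\bI^{\un+\ua})\},\qquad\nu\in\mathcal V.
\]
An element $ft^{\um}$ of $\sR$ acts locally nilpotently on $\sH^\nu$ if it lies in $P_\nu$, and injectively otherwise. So $P_\nu$ is the only possible associated prime of $\sH^\nu$.

Conversely, fix $\nu$. By irredundancy, there are $f\in R$ and $m\ge1$ with $\nu(f)<m\,\nu(\bI)$ and $\nu'(f)\ge m\,\nu'(\bI)$ for all $\nu'\ne\nu$ in $\mathcal V$. Passing to a power of $f$, we may assume that $m\cdot\uo\ge\ua$. The class of $f$ in $\sH_{m\cdot\uo-\ua}$ generates a nonzero submodule of $\sH$ that embeds in $\sH^\nu$. Hence $P_\nu\in\Ass_{\sR}(\sH)$.
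\end{proof}

The last example shows that the number of variables in Theorem~\ref{thm:real} is the least possible.

\begin{example}
Let $I_1,\ldots,I_r$ be nonzero homogeneous ideals of the standard graded ring $R=K[x,y]$. Then $v_\fp(R/\bI^{\un})$ is eventually linear for every $\fp$ that is associated to $R/\bI^{\un}$ for $\un\gg\uz$.
\end{example}

\begin{proof}
Put $\fm=(x,y)$. Write $I_i=f_iJ_i$, where $f_i$ is a form and $J_i$ is $\fm$-primary or equal to $R$. Then $\bI^{\un}=fJ$, with $f=\prod_if_i^{n_i}$ and $J=\prod_iJ_i^{n_i}$. Note that $\deg f$ is linear in $\un$.

If $\fp=\fm$, then $(fJ:\fm)=f(J:\fm)$. So $J\ne R$ and $v_\fm(R/\bI^{\un})=\deg f+v(R/J)$, which is eventually linear by Theorem~\ref{thm:global}. Otherwise $\fp=(g)$ for an irreducible factor $g$ of $f$, and $(fJ:g)=(f/g)J$. An element $(f/g)h$ is nonzero in $(R/fJ)_\fp$ exactly when $h\notin\fp$. Therefore
\[
v_\fp(R/\bI^{\un})=\deg f-\deg g+\sum_in_i\indeg\big((J_i+\fp)/\fp\big).\qedhere
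\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bourbaki, {\it Commutative algebra. Chapters 1--7}, Springer, Berlin, 1998.

\bibitem{Br} M.~Brodmann, {\it Asymptotic stability of ${\rm Ass}(M/I^nM)$}, Proc. Amer. Math. Soc. {\bf 74} (1979), 16--18.

\bibitem{BC} W.~Bruns and A.~Conca, {\it A remark on regularity of powers and products of ideals}, J. Pure Appl. Algebra {\bf 221} (2017), 2861--2868.

\bibitem{Co} A.~Conca, {\it A note on the $v$-invariant}, Proc. Amer. Math. Soc. {\bf 152} (2024), 2349--2351.

\bibitem{CSTPV} S.M.~Cooper, A.~Seceleanu, \c{S}.O.~Toh\u{a}neanu, M.~Vaz Pinto and R.H.~Villarreal, {\it Generalized minimum distance functions and algebraic invariants of Geramita ideals}, Adv. Appl. Math. {\bf 112} (2020), 101940.

\bibitem{DGPPS} S.~Dey, D.~Ghosh, S.~Pramanik, T.J.~Puthenpurakal and S.~Sahoo, {\it Coherent functors, powers of ideals, and asymptotic stability}, arXiv:2506.00529.

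\bibitem{FS} A.~Ficarra and E.~Sgroi, {\it Asymptotic behaviour of the v-number of homogeneous ideals}, J. Algebra {\bf 704} (2026), 273--297; arXiv:2306.14243.

\bibitem{FG1} L.~Fiorindo and D.~Ghosh, {\it On the asymptotic behaviour of the Vasconcelos invariant for graded modules}, Nagoya Math. J. {\bf 258} (2025), 296--310.

\bibitem{FG2} L.~Fiorindo and D.~Ghosh, {\it Asymptotic behaviour of Vasconcelos invariants for products and powers of graded ideals}, arXiv:2401.17815.

\bibitem{Ga} P.~Gabriel, {\it Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France {\bf 90} (1962), 323--448.

\bibitem{GNP} D.~Ghosh, R.~Nanduri and S.~Pramanik, {\it Asymptotic prime divisors and Vasconcelos invariant}, arXiv:2603.11961.

\bibitem{GP} D.~Ghosh and S.~Pramanik, {\it Asymptotic v-numbers of graded (co)homology modules involving powers of an ideal}, J. Algebra {\bf 671} (2025), 61--74.

\bibitem{Ha} R.~Hartshorne, {\it Coherent functors}, Adv. Math. {\bf 140} (1998), 44--94.

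\bibitem{IMS} S.S.~Islam, L.~Mandal and S.~Sahoo, {\it A study on v-numbers of $\Ext^i_R(L,M/I^nN)$ and $\Tor_i^R(L,M/I^nN)$}, arXiv:2611.01156.

\bibitem{KW} D.~Katz and E.~West, {\it A linear function associated to asymptotic prime divisors}, Proc. Amer. Math. Soc. {\bf 132} (2004), 1589--1597.

\bibitem{Se} T.~Se, {\it Covariant functors and asymptotic stability}, arXiv:1507.08389.

\bibitem{SH} I.~Swanson and C.~Huneke, {\it Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. {\bf 336}, Cambridge University Press, 2006.

\bibitem{Th} E.~Theodorescu, {\it Derived functors and Hilbert polynomials}, Math. Proc. Cambridge Philos. Soc. {\bf 132} (2002), 75--88.

\end{thebibliography}
\end{document}
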